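\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\numberwithin{defn}{section}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Sharper bounds for $\Ll$-free sets]{Sharper bounds for sets free of sumsets with summands of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve both general bounds of Cilleruelo and Tesoro for the largest subset of $\{1,\dots,n\}$ containing no sumset with summands of given sizes. For two summands of size three we obtain the asymptotic value $n^{2/3}$. For Hilbert cubes of dimension at least four our upper bound has a negative second term. In the lower bound we replace the factor $n^{-o(1)}$ by a positive power of $\log n$, and for cubes of dimension four we raise the exponent from $11/15$ to $3/4$. These results answer two problems of Peng, Tesoro and Timmons.
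\end{abstract}
\maketitle

\section{Introduction}
Sidon sets and sets without Hilbert cubes belong to a single family of extremal problems, which was studied by Cilleruelo and Tesoro \cite{CT}.

\begin{defn}
Let $r\ge1$ and $2\le\ell_1\le\dots\le\ell_r$. A subset of an abelian group is $\Ll^{(r)}_{\ell_1,\dots,\ell_r}$-free if it contains no sumset $L_1+\dots+L_r$ with $|L_i|=\ell_i$ for all $i$. The sums are not required to be distinct. The largest size of such a subset of $[n]=\{1,\dots,n\}$ is denoted by $F(n,\Ll^{(r)}_{\ell_1,\dots,\ell_r})$.
\end{defn}

We omit the superscript when $r=2$. Throughout the paper
\[
S=\ell_1\cdots\ell_{r-1},\qquad M=\ell_1\cdots\ell_r,\qquad
\gamma=\frac{\ell_1+\dots+\ell_r-r}{M-1}.
\]
Implied constants may depend on $\ell_1,\dots,\ell_r$ unless we say otherwise. The two main theorems of \cite{CT} state that, for $r\ge2$,
\begin{align}
F(n,\Ll^{(r)}_{\ell_1,\dots,\ell_r})&\le(\ell_r-1)^{1/S}n^{1-1/S}
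+O\Big(n^{\frac12+\frac1{2\ell_{r-1}}-\frac1S}\Big),\label{CTup}\\
F(n,\Ll^{(r)}_{\ell_1,\dots,\ell_r})&\ge n^{1-\gamma-o(1)}.\label{CTlow}
\end{align}

\subsection{Upper bounds in intervals}
The main term of \eqref{CTup} is correct for $\Ll_{2,\ell}$ (see \cite{CT}). We improve \eqref{CTup} for all other parameters, apart from finitely many triples $(2,2,\ell)$. The first result lowers the main term whenever $\ell_{r-1}\ge3$.

\begin{thm}\label{thm:up}
For $r\ge2$ and $2\le\ell_1\le\dots\le\ell_r$,
\[
F(n,\Ll^{(r)}_{\ell_1,\dots,\ell_r})\le(\ell_r-\ell_{r-1}+1)^{1/S}\,n^{1-1/S}
\Big(1+O\big(n^{-1/(2\ell_{r-1})}\big)\Big).
\]
\end{thm}

This is a short deduction from F\"uredi's bound for the Zarankiewicz problem \cite{F}, applied with the short shifts of Erd\H os and Tur\'an \cite{ET}. A construction in cyclic groups shows that the new constant is exact in the first case where it differs from the old one.

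\begin{thm}\label{thm:33}
We have
\[
F(n,\Ll_{3,3})\sim n^{2/3}.
\]
More generally, $F(n,\Ll_{3,2k^2+1})\ge(k^{2/3}+o(1))\,n^{2/3}$ for every integer $k\ge1$.
\end{thm}

Theorem \ref{thm:up} gives nothing new when $\ell_{r-1}=2$. In that case we exploit the sumsets with repeated sums, and find that the main term of \eqref{CTup} is never reached for large $n$.

\begin{thm}\label{thm:cubes}
There are absolute constants $c>0$ and $\ell_0$ with the following property. Suppose that $r\ge4$ and $\ell\ge2$, or that $r=3$ and $\ell\ge\ell_0$. Then, with $S=2^{r-1}$ and for all large $n$,
\[
F(n,\Ll^{(r)}_{2,\dots,2,\ell})\le(\ell-1)^{1/S}n^{1-1/S}-c\,(\ell-1)^{2/S}n^{1-2/S}.
\]
\end{thm}

These theorems compare with earlier work as follows.
\begin{itemize}
\item[i)] \emph{$\Ll_{\ell_1,\ell_2}$-free sets.} Peng, Tesoro and Timmons \cite{PTT} proved \eqref{CTup} for $r=2$. They also applied F\"uredi's theorem in $\Z_{2n}$, which gives the main term of Theorem \ref{thm:up} multiplied by $2^{1-1/\ell_1}$.
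\item[ii)] \emph{$\Ll_{3,3}$-free sets.} The bounds in \cite{PTT} place $F(n,\Ll_{3,3})/n^{2/3}$ asymptotically between $4^{-2/3}$ and $2^{1/3}$. Problem 1 of that paper asks for the true value and suggests that it may be $1$. Theorem \ref{thm:33} confirms this.
\item[iii)] \emph{Hilbert cubes.} S\'andor \cite{Sa} obtained the upper bound $n^{1-1/2^{r-1}}+2n^{1-1/2^{r-2}}$, and \eqref{CTup} has a smaller error term for $r\ge4$. For these $r$, Theorem \ref{thm:cubes} gives
\[
F(n,\Ll^{(r)}_{2,\dots,2})\le n^{1-1/2^{r-1}}-c\,n^{1-1/2^{r-2}}.
\]
\end{itemize}

\subsection{Lower bounds in intervals}
The proof of \eqref{CTlow} extends the argument of Gunderson and R\"odl \cite{GR} for cubes. It works inside a Behrend set \cite{Be}, at the cost of a factor $\exp(O(\sqrt{\log n}))$. We avoid this cost by perturbing Behrend's sphere at random, and then gain a logarithm.

\begin{thm}\label{thm:low}
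For $r\ge2$ and $2\le\ell_1\le\dots\le\ell_r$,
\[
F(n,\Ll^{(r)}_{\ell_1,\dots,\ell_r})\gg n^{1-\gamma}(\log n)^{1/(M-1)}.
\]
\end{thm}

For $r=2$, the bound $n^{1-\gamma}/8$ was proved in \cite{PTT} under the weaker requirement that only sumsets with distinct sums be excluded. Problem 2 of that paper asks to remove this restriction, which Theorem \ref{thm:low} does for large $n$.For cubes of dimension three, Katz, Krop and Maggioni \cite{KKM} raised the exponent in \eqref{CTlow} from $4/7$ to $2/3$. In dimension four the exponent in \eqref{CTlow} is $11/15$, and we raise it as well.

\begin{thm}\label{thm:four}
We have $F(n,\Ll^{(4)}_{2,2,2,2})\gg n^{3/4}$.
\end{thm}

\subsection{Related problems in hypergraphs}
Theorem \ref{thm:four} is the integer counterpart of the bound $\operatorname{ex}(n,K^{(4)}_{2,2,2,2})\gg n^{15/4}$ (see \cite{CPZ}). Menezes \cite{Me} has recently proved that $\operatorname{ex}(n,K^{(3)}_{2,2,2})\asymp n^{11/4}$. That construction needs characteristic two and does not provide a set of integers.

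Cilleruelo and Tesoro conjecture that $F(n,\Ll^{(r)}_{\ell_1,\dots,\ell_r})\asymp n^{1-1/S}$ in all cases. Our results neither prove nor disprove this conjecture.

\medskip
Section \ref{sec:lem} collects the tools. The upper bounds, Theorems \ref{thm:up} and \ref{thm:cubes}, are proved in Section \ref{sec:up}. Section \ref{sec:low} contains the constructions for Theorems \ref{thm:33}, \ref{thm:low} and \ref{thm:four}.

\section{Lemmata and auxiliary theorems}\label{sec:lem}
The first lemma gathers three observations from \cite{CT}. By a \emph{progression} we mean a triple $x-h,x,x+h$ with $h\ne0$.

\begin{lem}\label{lem:basic}
Let $r\ge2$.
\begin{itemize}
\item[(a)] If $A$ is $\Ll^{(r)}_{\ell_1,\dots,\ell_r}$-free and $|L|=\ell_1$, then $\bigcap_{a\in L}(A-a)$ is $\Ll^{(r-1)}_{\ell_2,\dots,\ell_r}$-free.
\item[(b)] A sumset in $\Z^d$ in which two sums coincide contains a progression.
\item[(c)] If $A\subset[q]^d$ is $\Ll^{(r)}_{\ell_1,\dots,\ell_r}$-free, then $F((2q)^d,\Ll^{(r)}_{\ell_1,\dots,\ell_r})\ge|A|$.
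\end{itemize}
\end{lem}
\begin{proof}
Part (a) is immediate. For (b), let $x=\sum a_i=\sum b_i$ with $a_i,b_i\in L_i$ and $h=a_j-b_j\ne0$. Exchanging $a_j$ and $b_j$ shows that $x-h$ and $x+h$ lie in the sumset.

For (c), the map $\varphi(x)=\sum x_i(2q)^{i-1}$ sends $[q]^d$ injectively into $[(2q)^d]$, and $\varphi(w)+\varphi(x)=\varphi(y)+\varphi(z)$ implies $w+x=y+z$. An $\ell_1\times\dots\times\ell_r$ array is a table of sums precisely when the effect of changing one index does not depend on the other indices. These are equations of the above form, so a sumset in $\varphi(A)$ pulls back to one in $A$ with summands of the same sizes.
\end{proof}

\begin{lem}[{\cite[Lemma 3.2]{CT}}]\label{lem:rec}
For $r\ge2$,
\[
F(n,\Ll^{(r)}_{\ell_1,\dots,\ell_r})\le n^{1-1/\ell_1}F(n,\Ll^{(r-1)}_{\ell_2,\dots,\ell_r})^{1/\ell_1}+O\big(n^{1/2-1/(2S)}\big).
\]
\end{lem}

\begin{lem}\label{lem:convex}
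For complex numbers $v,w$,
\[
\tfrac13|v-w|^4\le|v|^4-4|w|^2\operatorname{Re}(v\bar w)+3|w|^4.
\]
\end{lem}
\begin{proof}
Put $a=|v-w|^2$ and $b=\operatorname{Re}((v-w)\bar w)$, so that $b^2\le a|w|^2$. The right side equals $2a|w|^2+(a+2b)^2$. This is at least $2b^2+(a+2b)^2=a^2/3+6(b+a/3)^2$.
\end{proof}

We also need two known theorems.

\begin{thm}[F\"uredi \cite{F}; see also \cite{N}]\label{thm:F}
Let $2\le s\le t$. Consider a bipartite graph with classes $X,Y$, where $|X|\ge s$ and $|Y|\ge t$, in which no $s$ vertices of $X$ have $t$ common neighbours. Its number of edges is at most
\[
(t-s+1)^{1/s}|X||Y|^{1-1/s}+s|X|+s|Y|^{2-2/s}.
\]
\end{thm}

\begin{thm}[Duke, Lefmann and R\"odl \cite{DLR}]\label{thm:DLR}
Let $M\ge3$ and let $\Delta$ be large. Consider an $M$-uniform hypergraph on $v$ vertices with maximum degree at most $\Delta$, in which two edges share at most one vertex. It has an independent set of size $\gg_M v\,(\Delta^{-1}\log\Delta)^{1/(M-1)}$.
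\end{thm}

The same conclusion holds if $\Delta$ only bounds the average degree, since at least half of the vertices then have degree at most $2\Delta$.

\section{Upper bounds for finite $\Ll$-free sets}\label{sec:up}

\subsection{Proof of Theorem \ref{thm:up}}
Let $A\subset[n]$ be $\Ll_{s,t}$-free and put $m=\lceil n^{1-1/(2s)}\rceil$. Join $x\in[m]$ to $y\in[n+m]$ when $y-x\in A$. This bipartite graph has $m|A|$ edges and satisfies the hypothesis of Theorem \ref{thm:F}. Hence
\begin{align*}
|A|&\le(t-s+1)^{1/s}(n+m)^{1-1/s}+O(n^{2-2/s}/m)\\
&=(t-s+1)^{1/s}n^{1-1/s}\big(1+O(n^{-1/(2s)})\big).
\end{align*}
This is the case $r=2$. The general case follows by induction from Lemma \ref{lem:rec}. The error term of that lemma has relative size $O(n^{-1/2+1/(2S)})=O(n^{-1/4})$, which is admissible because $\ell_{r-1}\ge2$.\qed

\subsection{Proof of Theorem \ref{thm:cubes}}
We show that a set violating the bound is so uniform that it has many progressions, and that this is impossible. That nearly extremal sets are Fourier uniform is a known principle for Sidon sets \cite{OP}. In this proof implied constants are absolute, and $n$ is large in terms of $r$ and $\ell$.

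Put
\[
\theta=\Big(\frac{\ell-1}n\Big)^{1/S},\qquad \eta=\frac1{\theta\sqrt n},\qquad
m=\Big\lceil\frac{\sqrt n}{\theta}\Big\rceil,\qquad \kappa=c+\frac\eta\theta .
\]
Then $m/n\ll\eta$ and $\theta^{-2}\le\eta m$. The ratio $\eta/\theta$ equals $(\ell-1)^{-1/2}$ if $r=3$, and tends to $0$ if $r\ge4$. So $\kappa$ can be made smaller than any given absolute constant by the choice of $c$ and $\ell_0$.

Suppose that $A\subset[n]$ is $\Ll^{(r)}_{2,\dots,2,\ell}$-free and that $|A|\ge(1-c\theta)\theta n$. Let $f=1_A/\theta$. Theorem \ref{thm:up} and Lemma \ref{lem:basic}(a) give
\begin{equation}\label{eq:two}
\sum_xf(x)\le2n,\qquad \sum_xf(x)f(x+a)\le2n\quad(a\ne0).
\end{equation}
For $a,b\ne0$, possibly equal, two applications of Lemma \ref{lem:basic}(a) bound the size of $A\cap(A-a)\cap(A-b)\cap(A-a-b)$ by $F(n,\Ll^{(r-2)}_{2,\dots,2,\ell})$. If $r=3$ this is $\ell-1=\theta^4n$. If $r\ge4$ it is at most $(1+o(\theta))\theta^4n$ by Theorem \ref{thm:up}, since $n^{-1/4}=o(\theta)$. Thus
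\begin{equation}\label{eq:four}
\sum_xf(x)f(x+a)f(x+b)f(x+a+b)\le(1+c\theta)n\qquad(a,b\ne0).
\end{equation}

Let $z$ run over the $n+m-1$ integers for which $z+[m]$ meets $[n]$, and write
\[
e_z=1_{z+[m]},\qquad f_z=fe_z,\qquad u_z=f_z-e_z .
\]
We use the Fourier transform $\hat g(\alpha)=\sum_xg(x)\exp(2\pi i\alpha x)$, and all integrals are over $[0,1]$.

\begin{lem}\label{lem:unif}
We have $\sum_z\int|\hat u_z|^3\ll\kappa^{1/2}nm^2$.
\end{lem}
\begin{proof}
For a finitely supported real function $g$,
\[
\int|\hat g|^4=\sum_{x,a,b}g(x)g(x+a)g(x+b)g(x+a+b).
\]
The four points in this sum lie in exactly $(m-|a|-|b|)_+$ translates of $[m]$. Let
\[
E=\int|\hat e_z|^4=\sum_{a,b}(m-|a|-|b|)_+\le m^3 .
\]
We use \eqref{eq:four} when $ab\ne0$, and \eqref{eq:two} together with $f^2=f/\theta$ when $ab=0$. This gives
\begin{align}
\sum_z\int|\hat f_z|^4&\le(1+c\theta)nE+O(nm^2\theta^{-2}+nm\theta^{-3})\notag\\
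&\le nE+O(\kappa\theta nm^3).\label{eq:energy}
\end{align}
Next, let $w(y)$ count the solutions of $y=y_1+y_2-y_3$ with $y_i\in[m]$. Then $\sum_{y\in[m]}w(y)=E$, and therefore
\begin{equation}\label{eq:linear}
\sum_z\int|\hat e_z|^2\,\hat f_z\,\overline{\hat e_z}
=\sum_z\sum_{y\in[m]}f(z+y)w(y)=E\sum_xf(x)\ge(1-c\theta)nE .
\end{equation}
Apply Lemma \ref{lem:convex} to $\hat f_z$ and $\hat e_z$, integrate, and sum over $z$. By \eqref{eq:energy} and \eqref{eq:linear},
\begin{align*}
\frac13\sum_z\int|\hat u_z|^4&\le nE-4(1-c\theta)nE+3(n+m)E+O(\kappa\theta nm^3)\\
&\ll\kappa\theta nm^3 .
\end{align*}
Parseval's identity and \eqref{eq:two} give $\sum_z\int|\hat u_z|^2\ll nm/\theta$. The lemma follows from these two estimates by the Cauchy--Schwarz inequality.
\end{proof}

We now count progressions by means of
\[
T(g)=\sum_{x,h}g(x-h)g(x)g(x+h)=\int\hat g(\alpha)^2\,\hat g(-2\alpha)\,d\alpha .
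\]
Counting pairs of the same parity gives $T(e_z)\ge m^2/2$. Also $\sum_z\int|\hat e_z|^3\le2nm^2$. Expand $\sum_zT(e_z+u_z)$ into eight terms. By Lemma \ref{lem:unif} and H\"older's inequality in $(z,\alpha)$, each of the seven terms involving $u_z$ is $O(\kappa^{1/6}nm^2)$. For small $\kappa$ we conclude that
\begin{equation}\label{eq:many}
\sum_zT(f_z)\ge nm^2/4 .
\end{equation}

On the other hand, \eqref{eq:four} with $a=b=h\ne0$ gives
\[
\sum_xf(x-h)f(x)f(x+h)=\theta\sum_xf(x-h)f(x)^2f(x+h)\le2\theta n .
\]
For $h=0$ the left side is at most $2n\theta^{-2}$. Each triple lies in $(m-2|h|)_+$ translates of $[m]$, so
\[
\sum_zT(f_z)\le2\theta nm^2+2nm\theta^{-2}\le2(\theta+\eta)nm^2=o(nm^2).
\]
This contradicts \eqref{eq:many}. Hence every $\Ll^{(r)}_{2,\dots,2,\ell}$-free subset of $[n]$ has fewer than $\theta n-c\theta^2n$ elements.\qed

\section{Constructions of finite $\Ll$-free sets}\label{sec:low}

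\subsection{Proof of Theorem \ref{thm:33}}
The lower bound in \cite{PTT} loses a constant in passing from $\F_p^3$ to the integers. We work in a cyclic group, where nothing is lost. The construction uses the classical cyclic model of the elliptic quadric (see \cite{Eb}), and is a cyclic analogue of the norm graphs of Alon, R\'onyai and Szab\'o \cite{ARS} and their quotients.

Let $q\equiv1\pmod{2k}$ be a prime and let
\[
C=\{z\in\F_{q^4}^*:\ z^{q^2+1}\in\F_q\}.
\]
This is a cyclic group of order $(q^2+1)(q-1)$ which contains $\F_q^*$. All linear algebra below is over $\F_q$.

\begin{lem}\label{lem:cap}
Three pairwise non-proportional elements of $C$ are linearly independent.
\end{lem}
\begin{proof}
Suppose not. After dividing by the first element and rescaling the third, we may assume that they are $1$, $z$, $z+u$ with $z\notin\F_q$ and $u\in\F_q^*$. Write $\bar z=z^{q^2}$. Both $z\bar z$ and $(z+u)(\bar z+u)$ lie in $\F_q$, hence so does $z+\bar z$. Thus $z$ satisfies a quadratic equation over $\F_q$, so that $\bar z=z$ and $2z\in\F_q$. This is impossible because $q$ is odd.
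\end{proof}

A random linear form $\phi\colon\F_{q^4}\to\F_q$ takes the value $1$ at a given nonzero point with probability $1/q$. Fix a form $\phi$ that equals $1$ at no fewer than $|C|/q$ points of $C$. Let $H$ be the subgroup of $\F_q^*$ of order $k$, and put
\[
A=\{zH\in C/H:\ \phi(z)\in H\}.
\]
Each coset in $A$ contains exactly one point where $\phi=1$, so $|A|\ge|C|/q$.

Given three distinct cosets $a_1H,a_2H,a_3H$, we count the $b\in C$ such that $\phi(a_ib)\in H$ for $i=1,2,3$. If two of the $a_i$ are proportional, their ratio lies in $\F_q^*\setminus H$ and there is no such $b$.

Otherwise the $a_i$ are independent by Lemma \ref{lem:cap}, and hence so are the forms $b\mapsto\phi(a_ib)$. Each of the $k^3$ possible triples of values then defines an affine line that misses the origin. Three points on such a line are dependent and pairwise non-proportional, so the line meets $C$ at most twice. Thus there are at most $2k^3$ elements $b$, and they form at most $2k^2$ cosets. Therefore $A$ is $\Ll_{3,2k^2+1}$-free.

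Identify $C/H$ with $\Z_N$, where $N=|C|/k$, and take representatives in $[N]$. The resulting set of integers is still $\Ll_{3,2k^2+1}$-free, since each summand of a sumset in $[N]$ has diameter less than $N$. By the prime number theorem for progressions we can choose $q\sim(kn)^{1/3}$ with $N\le n$. Then $|A|\ge(1+o(1))(kn)^{2/3}$. For $k=1$, Theorem \ref{thm:up} supplies the matching upper bound.\qed

\subsection{Proof of Theorem \ref{thm:low}}
In this proof a \emph{sumset} always has summands of sizes $\ell_1,\dots,\ell_r$. Put
\[
k=\sum_i(\ell_i-1)=\gamma(M-1),\qquad d=16M^2,\qquad N=q^d,
\]
where $q$ is a large integer. By Lemma \ref{lem:basic}(c) it is enough to find a subset of $[q]^d$ with no sumset and with $\gg N^{1-\gamma}(\log N)^{1/(M-1)}$ elements.

Divide $k$ coordinates into blocks of sizes $\ell_i-1$. Let $\Omega\subset\{0,1\}^k$ consist of the $M$ vectors with at most one $1$ in each block. Every sumset in $[q]^d$ has the form
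\begin{equation}\label{eq:param}
\{x_\omega:\ \omega\in\Omega\},\qquad x_\omega=x+\omega_1h_1+\dots+\omega_kh_k,
\end{equation}
with $x,h_1,\dots,h_k\in[-q,q]^d\cap\Z^d$.

The main step is to find a set without progressions whose number of sumsets exceeds that of a binomial random set by at most a constant factor.

\begin{lem}\label{lem:shell}
Let $\beta=1/(8dq^2)$. There is a random set $B\subset[q]^d$ which never contains a progression, satisfies $\PP(x\in B)=\beta$ for every $x\in[q]^d$, and contains $O(\beta^MN^{k+1})$ sumsets on average.
\end{lem}
\begin{proof}
Let $R$ be a random real polynomial in $d$ variables of degree at most $M-1$, with independent coefficients. Its constant term is uniform in $[-2d,2d]$ and its other coefficients are uniform in $[-\varepsilon,\varepsilon]$. We fix $\varepsilon=\varepsilon(M)>0$ so small that, on $[0,1]^d$, we always have $|R-R(0)|\le1$ and the Hessian of $R$ has operator norm at most $1$. Define
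\[
\Psi(u)=|u|^2+R(u),\qquad B=\Big\{x\in[q]^d:\ 0\le\Psi(x/q)<\frac1{2q^2}\Big\}.
\]
Conditioning on all coefficients except the constant term gives $\PP(x\in B)=\beta$.

The Hessian of $\Psi$ is at least the identity. So the second difference of $\Psi(x/q)$ along a progression in $[q]^d$ is at least $q^{-2}$, whereas along a progression in $B$ it would be less than $q^{-2}$. Hence $B$ has no progression. By Lemma \ref{lem:basic}(b), every sumset in $B$ has $M$ elements.

Now let $x_1,\dots,x_M\in[q]^d$ be distinct, put $u_i=x_i/q$, and let $\rho=\min_{i\ne j}|u_i-u_j|$. We claim that
\begin{equation}\label{eq:joint}
\PP(x_1,\dots,x_M\in B)\ll\beta^M\rho^{-M(M-1)}.
\end{equation}
The polynomials
\[
R_i(u)=\prod_{j\ne i}\frac{\langle u-u_j,\,u_i-u_j\rangle}{|u_i-u_j|^2}
\]
have degree $M-1$ and coefficients $O(\rho^{1-M})$. They satisfy $R_i(u_i)=1$, and $R_i(u_j)=0$ for $j\ne i$. Regard the event in \eqref{eq:joint} as a subset of the space of coefficients, and translate it by $q^{-2}\sum t_iR_i$ for all integers $0\le t_i\le q^2\rho^{M-1}$. The values of $\Psi$ at the points $u_i$ show that these translates are disjoint. There are at least $(q^2\rho^{M-1})^M$ of them, and they lie in a box of side $O(1)$. Comparing volumes proves \eqref{eq:joint}.

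In \eqref{eq:param}, each difference $x_\omega-x_{\omega'}$ with $\omega\ne\omega'$ contains some $h_i$ with coefficient $\pm1$. Hence, for $\rho\ge1/q$, only $O(\rho^dN^{k+1})$ sumsets with $M$ elements have two points within distance $\rho q$. Since $d>M(M-1)$, summing \eqref{eq:joint} over dyadic ranges of $\rho$ completes the proof.
\end{proof}

The next lemma controls pairs of overlapping sumsets.

\begin{lem}\label{lem:bal}
If $J\subset\Omega$ has affine dimension $j$ and $2\le|J|<M$, then $j\ge\gamma(|J|-1)+1/M$.
\end{lem}
\begin{proof}
Since $(M-1)\gamma$ is an integer, it suffices to prove that $j>\gamma(|J|-1)$. This is clear if $j=k$. If $j<k$, choose $j$ coordinates on which the projection of $J$ is injective, and let $j_i$ of them lie in the $i$th block. Then $|J|\le\prod(j_i+1)$, so $(|J|-1)/j$ is at most
\[
Q(j_1,\dots,j_r)=\frac{\prod_i(j_i+1)-1}{\sum_ij_i}.
\]
Increasing $j_i$ by one adds $1$ to the denominator and $P=\prod_{i'\ne i}(j_{i'}+1)$ to the numerator. If the other $j_{i'}$ all vanish then $Q=P=1$, and otherwise $Q<P$. So $Q$ never decreases as we move step by step to $(\ell_1-1,\dots,\ell_r-1)$, and it increases strictly at the last step. Its final value is $1/\gamma$.
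\end{proof}

Put
\[
\sigma=\frac2d=\frac1{8M^2},\qquad p=N^{-\gamma+\sigma},\qquad \Delta=N^kp^{M-1}=N^{\sigma(M-1)}.
\]
As $\gamma>1/M$, we have $p/\beta\ll N^{-\gamma+2\sigma}=o(1)$. Keep each point of $B$ independently with probability $p/\beta$, and call the resulting set $V$. Let $X$ be the number of sumsets in $V$, and let $Y$ be the number of pairs of distinct sumsets in $V$ with at least two common points. By Lemma \ref{lem:shell} there is a constant $K$ such that
\[
\E|V|=pN,\qquad \E X\le Kp^MN^{k+1}=K\Delta pN .
\]

To estimate $\E Y$, choose the first sumset in $O(N^{k+1})$ ways. There are $O(1)$ choices for the set $J$ of indices at which the second sumset meets it, and for the corresponding points. If $J$ has affine dimension $j$, this imposes $j+1$ independent linear conditions on the $k+1$ vectors in \eqref{eq:param}, and leaves $O(N^{k-j})$ choices for the second sumset. The union has $2M-|J|$ points, so the contribution of $J$ is
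\[
\ll N^{2k+1-j}(p/\beta)^{2M-|J|}\ll N^{1-\gamma+\gamma(|J|-1)-j+4M\sigma}\le N^{1-\gamma-1/(2M)}
\]
by Lemma \ref{lem:bal}. Thus $\E Y=o(pN)$, and some outcome satisfies
\[
|V|-Y-\frac X{4K\Delta}\ge\frac{pN}2 .
\]

Delete a common point from every pair counted by $Y$. The remaining set $V'$ has at least $pN/2+X/(4K\Delta)$ points. Its sumsets form an $M$-uniform hypergraph of average degree at most $4KM\Delta$, in which two edges share at most one vertex. Theorem \ref{thm:DLR} gives a subset of $V'$ with no sumset and of size
\[
\gg pN\Big(\frac{\log\Delta}\Delta\Big)^{1/(M-1)}\gg N^{1-\gamma}(\log N)^{1/(M-1)},
\]
as required.\qed

\subsection{Proof of Theorem \ref{thm:four}}
We use a fact about permanents which is contained in the work of Kirkup \cite{Ki}. We include a direct proof.

\begin{lem}\label{lem:perm}
Over a field of characteristic greater than $3$, a $3\times5$ matrix with no zero entry has a $3\times3$ submatrix with nonzero permanent.
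\end{lem}
\begin{proof}
Rescale the columns to $(1,u_i,v_i)$ and put $w_{ij}=u_iv_j+u_jv_i$. The permanent of the columns $i,j,k$ is $w_{ij}+w_{ik}+w_{jk}$. Suppose that all ten permanents vanish. Their sum is $3W$, where $W=\sum_{i<j}w_{ij}$, so $W=0$.

Fix a pair $\{i,j\}$. Adding the permanents of the three triples that contain it and of the triple disjoint from it gives $W+2w_{ij}=0$. Hence $w_{ij}=0$, that is, $u_i/v_i=-u_j/v_j$ for all $i\ne j$. Applied to three indices this forces $u_i=0$, a contradiction.
\end{proof}

Let $p\ge5$ be prime and let $\mathrm N(x)=x\,x^px^{p^2}$ be the norm from $\F_{p^3}$ to $\F_p$. Let $U\subset\F_{p^3}^*$ contain exactly one element of each pair $\pm x$, and put
\[
A=\{(x,\mathrm N(x)):\ x\in U\}\subset\F_{p^3}\times\F_p\cong\Z_p^4 .
\]
Suppose that $A$ contains a sum of four sets of size two. As $p$ is odd, we can write its points as
\[
(x_0,y_0)+\sum_{i=1}^4\epsilon_i(x_i,y_i),\qquad\epsilon_i=\pm1,
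\]
with $(x_i,y_i)\ne0$ for $i\ge1$. A point of $A$ is determined by its first coordinate, so $x_1,\dots,x_4$ are nonzero. Also $x_0\ne0$, since otherwise $U$ would contain two opposite elements.

The function $\mathrm N(x_0+\sum\epsilon_ix_i)=y_0+\sum\epsilon_iy_i$ is affine on $\{\pm1\}^4$. Expand its left side using $\epsilon_i^2=1$, and consider the matrix with columns $(x_i,x_i^p,x_i^{p^2})$ for $0\le i\le4$. The coefficient of $\epsilon_i\epsilon_j$ is the permanent of the columns $0,i,j$. The coefficient of $\epsilon_i\epsilon_j\epsilon_k$ is the permanent of the columns $i,j,k$. The multilinear monomials are independent functions on $\{\pm1\}^4$, so all ten permanents vanish. This contradicts Lemma \ref{lem:perm}.

Thus $A$ is $\Ll^{(4)}_{2,2,2,2}$-free, and so is its set of representatives in $[p]^4$. Lemma \ref{lem:basic}(c) gives
\[
F(16p^4,\Ll^{(4)}_{2,2,2,2})\ge(p^3-1)/2,
\]
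and the theorem follows from Bertrand's postulate.\qed

\end{document}
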